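\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb,geometry,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{df}{Definition}[section]
\newtheorem{rem}[df]{Remark}
\newtheorem{ex}[df]{Example}
\newtheorem{thm}[df]{Theorem}
\newtheorem{lm}[df]{Lemma}
\newtheorem{cor}[df]{Corollary}

\def\so{\mathfrak{so}}
\def\su{\mathfrak{su}}
\def\sl{\mathfrak{sl}}
\def\sp{\mathfrak{sp}}
\def\gg{\mathfrak{g}}
\def\kk{\mathfrak{k}}
\def\ppp{\mathfrak{p}}
\def\fa{\mathfrak{a}}
\def\fm{\mathfrak{m}}
\def\fs{\mathfrak{s}}
\newcommand\CA{{\mathcal A}}
\newcommand\CB{{\mathcal B}}
\newcommand\CH{{\mathcal H}}
\newcommand\CI{{\mathcal I}}
\newcommand\CP{{\mathcal P}}
\newcommand\CU{{\mathcal U}}
\newcommand\CW{{\mathcal W}}
\newcommand\CX{{\mathcal X}}
\newcommand\bC{{\mathbb C}}
\newcommand\bH{{\mathbb H}}
\newcommand\bR{{\mathbb R}}
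\newcommand\bw{{\mathbf w}}
\newcommand\wti[1]{{\widetilde{#1}}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\tr{\operatorname{tr}}
\newcommand\ad{\operatorname{ad}}
\newcommand\sgn{\operatorname{sgn}}
\newcommand\triv{\mathsf{triv}}
\numberwithin{equation}{section}

\begin{document}

\title{Symplectic Dirac operators and Vogan's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ciubotaru, De Martino and Meyer related the Casimir element to the commutator of two symplectic Dirac operators $D^+,D^-$. We ask whether their formula extends to the higher central elements, as in Vogan's conjecture. We prove an explicit extension for $\so(n,1)$, and we show that none exists for classical simple Lie algebras of real rank at least three. For all real semisimple groups, we compute the iterated commutators $(\ad D^+)^s(D^-)$ and determine $\ker D^+\cap\ker D^-$ for every simple module. For split groups and for graded Hecke algebras, this space is nonzero for only finitely many simple modules.
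\end{abstract}

\section{Introduction}

Parthasarathy's formula \cite{Pa} relates the square of the orthogonal Dirac operator to the Casimir element. Vogan conjectured, and Huang and Pand\v zi\'c proved \cite{HP}, that a similar relation holds for every element of the centre $Z(\gg)$ of $U(\gg)$. The version for graded Hecke algebras is in \cite{BCT}. For the symplectic spinors of Kostant and Habermann (see \cite{HH}), an algebraic counterpart of the first step was found by Ciubotaru, De Martino and Meyer. To $\gg=\kk\oplus\ppp$ they attach two elements $D^\pm\in U(\gg)\otimes\CW$, with $\CW$ the Weyl algebra of $\ppp\oplus\ppp^*$. Their main theorem \cite[Theorem 3.3]{CDM} reads
\begin{equation}\label{e:CDM}
[D^+,D^-]=\Big(-\Omega(\gg)+\frac32\Omega(\kk)\Big)\otimes1-\frac12\Delta(\Omega(\kk))+\frac12\cdot1\otimes\nu(\Omega(\kk)).
\end{equation}
Here $\Omega$ stands for the Casimir elements, $\nu:\kk\to\CW$ comes from the action of $\kk$ on $\ppp$, and $\Delta$ is the diagonal embedding.

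In this paper, we take up the second step. Let $\gg=\kk\oplus\ppp$ be the complexified Cartan decomposition of a real semisimple group, with involution $\theta$. For a $(\gg,K)$-module $M$, the role of Dirac cohomology is played by
\[
H_D(M)=\ker D^+\cap\ker D^-\subset M\otimes S(\ppp).
\]
By \eqref{e:CDM}, $\Omega(\gg)$ acts on $H_D(M)$ in the same way as a fixed element of $U(\kk)\otimes\CW$. We formulate the analogue of Vogan's conjecture as follows.
\begin{itemize}
\item[(V)] \emph{For every $C\in Z(\gg)^\theta$, there is $\zeta(C)\in U(\kk)\otimes\CW$ such that $C\otimes 1$ and $\zeta(C)$ agree on $H_D(M)$ for all simple $(\gg,K)$-modules $M$.}
\end{itemize}
We restrict to $\theta$-invariant $C$ because twisting $M$ by $\theta$ changes neither $H_D(M)$ nor the action of $U(\kk)\otimes\CW$.

For $\so(n,1)$, we prove (V) in the strong form $C\otimes1=\zeta(C)+b_+D^++b_-D^-$, with $b_\pm\in U(\gg)\otimes\CW$ (Theorem \ref{t:HP}). This comes from an identity of generating series whose first coefficient is \eqref{e:CDM}. We then recover the infinitesimal character of $M$, up to $\theta$, from the types $\sigma,\tau,\mu$ by which the three copies of $\kk$ in \eqref{e:CDM} act on a component of a vector of $H_D(M)$ (Theorem \ref{t:theta}):
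\begin{equation}\label{e:theta}
2\cosh(t/2)\,\Theta_\lambda(t)=(1+2\cosh t)\,\Theta_\sigma(t)-\Theta_\tau(t)+\Theta_\mu(t).
\end{equation}
Here $\lambda$ is the highest weight of $M$, which is necessarily finite dimensional, and
\[
\Theta_\lambda(t)=\sum_i\big(\cosh t(\lambda_i+\rho_i)-\cosh t\rho_i\big).
\]
Formula \eqref{e:CDM} gives the coefficient of $t^2$ in \eqref{e:theta}.

In general, (V) is false. It fails for all classical simple Lie algebras of real rank at least $3$, for $\su(p,q)$ with $p,q\ge2$, and for all complex simple Lie algebras other than $\sl(2,\bC)=\so(3,1)$ (Theorem \ref{t:counter}).

Nevertheless, $H_D(M)$ can be determined for every group. We extend \eqref{e:CDM} to all the commutators $(\ad D^+)^s(D^-)$ by splitting $D^-$ along the restricted roots (Theorem \ref{t:iter}). We show that $D^+$ has a kernel exactly when $M$ is finite dimensional with a zero restricted weight. A $K$-type in this kernel, together with its degree, determines $M$ up to finitely many possibilities (Theorem \ref{t:ker}). The space $H_D(M)$ is free over $S(\ppp)^K$, and its generators are given by an explicit system of linear equations (Theorem \ref{t:HD}). For split groups, only finitely many simple modules have $H_D(M)\neq0$, and we find the optimal bound for their Casimir eigenvalues (Theorem \ref{t:split}). For graded Hecke algebras with arbitrary parameters, finiteness holds already for $\ker D^+$, and we give equations for the central characters that occur (Theorem \ref{t:hecke}).

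The kernels of $D^\pm$ were computed for $SL(2,\bR)$ in \cite[\S3.4]{CDM}. More recently, Ciubotaru, Liu, Mehdi and Prudhon \cite{CLMP} obtained Parthasarathy formulas and Dirac inequalities for a different pair of operators, attached to a polarised symplectic homogeneous space. They raise the prospect of a symplectic theory parallel to Vogan's. The $K$-invariant part of $\ker D^+$ corresponds to Killing tensors on the compact dual symmetric space, see \cite{HMS,HT,MN}, and Jentsch \cite{Je} has just described the algebra of all such tensors. Here we allow all $K$-types and study the action of $Z(\gg)$.

We do not obtain the complete list of groups that satisfy (V). It would be interesting to settle the other groups of real rank one, and to list the central characters in Theorem \ref{t:hecke} explicitly.

\section{Preliminaries: polynomial maps}

Let $G$ be a connected real semisimple Lie group with finite centre. Fix a Cartan decomposition $\gg_0=\kk_0\oplus\ppp_0$, with involution $\theta$ and maximal compact subgroup $K$. We drop the subscript $0$ to denote complexification. Let $B$ be a positive multiple of the Killing form and $z_1,\dots,z_n$ an orthonormal basis of $\ppp_0$. The Weyl algebra $\CW$ has generators $e_i,f_i$ with $[f_i,e_j]=\delta_{ij}$ and $[e_i,e_j]=[f_i,f_j]=0$. Following \cite{CDM}, set
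\[
D^+=\sum_iz_i\otimes e_i,\qquad D^-=\sum_iz_i\otimes f_i.
\]
We write
\[
\CA=U(\gg)\otimes\CW,\qquad\CB=U(\kk)\otimes\CW,\qquad\CI=\CA D^++\CA D^-,
\]
and we often omit tensor factors equal to $1$.

Using $B$, identify $\CP=S(\ppp)=\bigoplus_\ell\CP^\ell$ with the polynomial functions on $\ppp$. Then $e_i$ acts as a coordinate and $f_i$ as the derivative $\partial_{z_i}$. For a $(\gg,K)$-module $M$, we regard $M\otimes\CP$ as the space of polynomial maps $F:\ppp\to M$, so that
\[
(D^+F)(x)=xF(x),\qquad(D^-F)(x)=\sum_iz_i(\partial_{z_i}F)(x).
\]
Both operators commute with the action $(\Delta(k)F)(x)=kF(k^{-1}x)$ of $K$. The differential of this action is $\Delta(w)=w\otimes1+1\otimes\nu(w)$, that is,
\begin{equation}\label{e:diag}
(\Delta(w)F)(x)=wF(x)-(\partial_{[w,x]}F)(x),\qquad w\in\kk.
\end{equation}
The $K$-invariant elements $r^2=\sum e_i^2$, $\Box=\sum f_i^2$ and $E=\sum e_if_i$ satisfy
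\begin{equation}\label{e:sl2}
[\Box,D^+]=2D^-,\quad[D^-,r^2]=2D^+,\quad[\Box,D^-]=[r^2,D^+]=0,\quad[E,D^\pm]=\pm D^\pm.
\end{equation}

Fix a maximal abelian subspace $\fa_0\subset\ppp_0$, with restricted roots $\Sigma$ and Weyl group $W$. Recall that $\ppp_0=K\cdot\fa_0$. Let $K_\fa$ be the centraliser of $\fa$ in $K$ and $\fm$ its complexified Lie algebra. We call $a\in\fa_0$ regular if no root vanishes on it. Let $\CP^K_+$ be the space of invariants without constant term, and let $\CH=\bigoplus_\ell\CH^\ell$ be the space of polynomials killed by $p(\partial)$ for all $p\in\CP^K_+$.

\begin{thm}[Chevalley; Kostant--Rallis \cite{KR}]\label{t:KR}
The restriction $\CP^K\to\bC[\fa]^W$ and the multiplication $\CP^K\otimes\CH\to\CP$ are isomorphisms. If $Y$ is a finite-dimensional $K$-module and $a\in\fa_0$ is regular, then evaluation at $a$ is an isomorphism $(Y\otimes\CH)^K\to Y^{K_\fa}$. Every fibre of the quotient map $\ppp\to\fa/W$ is a finite union of $K_\bC$-orbits.
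\end{thm}

\section{Lie algebras}

\subsection{Iterated commutators}

For each positive root $\alpha$, choose a basis $X_{\alpha,j}$, $1\le j\le m_\alpha$, of the real root space with $B(X_{\alpha,i},\theta X_{\alpha,j})=-\frac12\delta_{ij}$. Put
\[
X_{-\alpha,j}=\theta X_{\alpha,j},\qquad w_{\pm\alpha,j}=X_{\alpha,j}+X_{-\alpha,j},\qquad z_{\alpha,j}=X_{\alpha,j}-X_{-\alpha,j}.
\]
The $z_{\alpha,j}$, together with an orthonormal basis $\{h_i\}$ of $\fa_0$, form an orthonormal basis of $\ppp_0$. If $h_\alpha\in\fa$ is dual to $\alpha$ under $B$, then $[X_{\alpha,j},X_{-\alpha,j}]=-\frac12h_\alpha$. For $\beta\in\Sigma\cup2\Sigma$, define
\[
L_\beta=\sum_jX_{\beta,j}\,\Delta(w_{\beta,j})-2\sum_jX_{\beta/2,j}^2\in\CA,
\]
where the first sum is empty if $\beta\notin\Sigma$ and the second is empty if $\beta/2\notin\Sigma$.

\begin{thm}\label{t:iter}
Let $M$ be a $(\gg,K)$-module, $F\in M\otimes\CP$, and $a\in\fa_0$ regular. For all $s\ge0$,
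\[
\big((\ad D^+)^s(D^-)F\big)(a)=(A_sF)(a)+\sum_{\beta\in\Sigma\cup2\Sigma}\beta(a)^{s-1}(L_\beta F)(a),
\]
where
\[
A_0=\sum_ih_i\partial_{h_i}+\sum_{\alpha>0}\frac{m_\alpha}{2\alpha(a)}h_\alpha,\qquad A_1=-\sum_ih_i^2,\qquad A_s=0\quad(s\ge2).
\]
\end{thm}

\begin{proof}
Since $[w_{\alpha,j},a]=-\alpha(a)z_{\alpha,j}$, equation \eqref{e:diag} gives
\[
\alpha(a)(\partial_{z_{\alpha,j}}F)(a)=(\Delta(w_{\alpha,j})F)(a)-w_{\alpha,j}F(a).
\]
We also have $z_{\alpha,j}w_{\alpha,j}=X_{\alpha,j}^2-X_{-\alpha,j}^2-\frac12h_\alpha$. Hence
\[
(D^-F)(a)=(A_0F)(a)+\sum_{\alpha\in\Sigma}\frac1{\alpha(a)}\sum_j\Big(X_{\alpha,j}(\Delta(w_{\alpha,j})F)(a)-X_{\alpha,j}^2F(a)\Big),
\]
which is the case $s=0$.

For an operator $T$, we have $([D^+,T]F)(a)=a(TF)(a)-(TD^+F)(a)$. For $T=L_\beta$, this equals $\beta(a)(L_\beta F)(a)$, because $D^+$ commutes with $\Delta(\kk)$ and both $X_{\beta,j}$ and $X_{\beta/2,j}^2$ have weight $\beta$. For $T=A_s$, it equals $(A_{s+1}F)(a)$. So the formula for $s$, applied to $F$ and to $D^+F$, gives the formula for $s+1$.
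\end{proof}

\begin{rem}
We have $\sum_\beta L_\beta=\sum_{\alpha>0,j}\big(w_{\alpha,j}\otimes\nu(w_{\alpha,j})-z_{\alpha,j}^2\otimes1\big)$, and the vector fields $\nu(\fm)$ vanish on $\fa$. Thus the case $s=1$ is \eqref{e:CDM} evaluated at $a$. By $K$-invariance, it is equivalent to \eqref{e:CDM} as an identity of operators on $M\otimes\CP$.
\end{rem}

\subsection{The kernel of $D^+$}

Let $M^\fa$ be the subspace of $M$ killed by $\fa$. The first part of the next proof is an algebraic form of the classical prolongation of the Killing equation.

\begin{thm}\label{t:ker}
For a simple $(\gg,K)$-module $M$, the following are equivalent:
\begin{enumerate}[label=\roman*)]
\item $D^+$ is not injective on $M\otimes\CP$;
\item $D^-$ is not surjective on $M\otimes\CP$;
\item $M$ is finite dimensional and $M^\fa\ne0$.
\end{enumerate}
In this case, the $\CP$-module $\ker D^+$ has rank $\dim M^\fa$. If the $K$-type $\tau$ occurs in $\ker D^+$ in degree $\ell$, then
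\begin{equation}\label{e:dim}
\dim M\le\binom{n+\ell-1}{\ell}\binom{n+\ell}{\ell}\dim\tau.
\end{equation}
In particular, a given pair $(\tau,\ell)$ occurs for only finitely many $M$.
\end{thm}

\begin{proof}
Let $Y\subset M\otimes\CP^\ell$ be a copy of $\tau$ killed by $D^+$. The span $N_0$ of the values of the elements of $Y$ is nonzero and $K$-stable, of dimension at most $\dim\CP^\ell\cdot\dim\tau$. Put $N_{-1}=0$ and $N_j=N_{j-1}+\ppp N_{j-1}$ for $j\ge1$. These spaces are $K$-stable and $[\ppp,\ppp]\subset\kk$. Therefore $\overline N=\bigoplus_jN_j/N_{j-1}$ is an $S(\ppp)$-module generated by $N_0$.

For $F\in Y$ and $x,y\in\ppp$, expand $F(x+ty)=\sum_jt^jF_j$, where $F_j\in N_0$ and $F_{\ell+1}=0$. The equation $(x+ty)F(x+ty)=0$ gives $yF_{j-1}=-xF_j$. In $\overline N$, we get
\[
y^{\ell+1}F(x)=y^{\ell+1}F_0=(-x)^{\ell+1}F_{\ell+1}=0.
\]
The powers $y^{\ell+1}$ span $S^{\ell+1}(\ppp)$, so $N_{\ell+1}=N_\ell$. Hence $N_\ell$ is a submodule, $M=N_\ell$, and \eqref{e:dim} follows.

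If $M$ is finite dimensional, then $D^+$ is a square matrix over the domain $\CP$. Its corank is the minimum of $\dim\ker(x|_M)$ over $x\in\ppp_0=K\cdot\fa_0$, which is $\dim M^\fa$. This gives the rank and the equivalence of i) and iii).

Finally, $M$ is admissible and its $K$-finite dual $M^\vee$ is simple. Pair $\CP^\ell$ with itself by $(p,q)\mapsto p(\partial)q$. The transpose of $D^-$ is then $-D^+$ acting on $M^\vee\otimes\CP$. The isotypic components in each degree are finite dimensional, so ii) for $M$ is equivalent to i) for $M^\vee$. Condition iii) is unchanged by duality.
\end{proof}

When these conditions fail, it follows that $H_D(M)=0$, and that the degree $\ell$ part of $\ker D^-$ has the $K$-character of $M\otimes\CP^\ell-M\otimes\CP^{\ell-1}$.

\subsection{The space $H_D(M)$}

It remains to treat finite-dimensional $M$, which we do not assume to be simple. For a $K$-type $(\tau,Y_\tau)$, let $\CU(M,\tau)$ be the space of $\Phi\in\Hom_{K_\fa}(Y_\tau,M^\fa)$ such that
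\begin{equation}\label{e:U}
\sum_jX_{\beta,j}\,\Phi\,\tau(w_{\beta,j})=2\sum_jX_{\beta/2,j}^2\,\Phi\qquad\text{for all }\beta\in\Sigma\cup2\Sigma.
\end{equation}
These sums do not depend on the bases chosen, so the normaliser of $\fa$ in $K$ permutes the equations. Thus $\CU(M,\tau)$ is a $W$-submodule of $\Hom_{K_\fa}(Y_\tau,M)$. We view $T\in\Hom_K(Y_\tau,M\otimes\CP)$ as a $K$-equivariant polynomial map $\ppp\to\Hom(Y_\tau,M)$.

\begin{lm}\label{l:point}
The image of $T$ lies in $H_D(M)$ if and only if $T(a)\in\CU(M,\tau)$ for all $a\in\fa_0$.
\end{lm}

\begin{proof}
By equivariance, $D^+T=0$ if and only if $aT(a)=0$ for all $a\in\fa_0$. For generic $a$, the kernel of $a$ on $M$ is $M^\fa$. So the condition is that $T(a)$ has values in $M^\fa$ for all $a$.

Assume this, and apply Theorem \ref{t:iter} with $s=0$. The term $A_0$ vanishes. The term $(L_\beta T)(a)$ is the difference of the two sides of \eqref{e:U} for $\Phi=T(a)$, and it has values in the $\beta$-weight space of $M$. Hence $(D^-T)(a)=0$ if and only if all these terms vanish. We conclude by the density of the regular elements.
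\end{proof}

\begin{thm}\label{t:HD}
Let $M$ be finite dimensional and put $H_D^0(M)=H_D(M)\cap(M\otimes\CH)$. Then
\[
H_D(M)=\CP^K\otimes H^0_D(M).
\]
For every $K$-type $\tau$, evaluation at any regular $a\in\fa_0$ is an isomorphism
\[
\Hom_K(Y_\tau,H^0_D(M))\longrightarrow\CU(M,\tau).
\]
\end{thm}

\begin{proof}
By Lemma \ref{l:point}, the graded space $H_D(M)$ is stable under $\CP^K$, and by \eqref{e:sl2} it is stable under $\Box$. For $p$ homogeneous of degree $d$, we have $(\ad\Box)^d(p)=2^dd!\,p(\partial)$. Hence $H_D(M)$ is stable under $p(\partial)$ for all $p\in\CP^K$.

Give $M$ any inner product, and give $\CP$ the inner product for which $f_i$ is adjoint to $e_i$. Suppose that $F\in H_D(M)$ is orthogonal to $\CP_+^KH_D(M)$. For $p\in\CP^K_+$, the vector $p(\partial)F$ lies in $H_D(M)$ and is orthogonal to it, so it is zero. Thus $H_D(M)=H^0_D(M)+\CP^K_+H_D(M)$. Induction on the degree and Theorem \ref{t:KR} give the first claim.

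The evaluation map is injective by Theorem \ref{t:KR}. By the first claim, its image does not change if we replace $H_D^0(M)$ by $H_D(M)$. Let $\Phi\in\CU(M,\tau)$. The $W$-orbit of $a$ is free, so there is a $W$-equivariant polynomial map $\psi:\fa\to\CU(M,\tau)$ with $\psi(a)=\Phi$. Let $T_1,\dots,T_d$ be a basis of $\Hom_K(Y_\tau,M\otimes\CH)$. Their restrictions to $\fa$ are $W$-equivariant maps into $\Hom_{K_\fa}(Y_\tau,M)$, and they form a basis of this space at every regular point. Their determinant $J\in\bC[\fa]$ satisfies $J(a)\ne0$. Moreover $J^2$ is $W$-invariant, since $W$ is generated by involutions. By Cramer's rule,
\[
J^2\psi=\sum_ip_i\,T_i|_\fa\qquad\text{with }p_i\in\bC[\fa]^W=\CP^K.
\]
By Lemma \ref{l:point}, $T=\sum p_iT_i$ has image in $H_D(M)$, and $T(a)=J(a)^2\Phi$.
\end{proof}

Equations \eqref{e:U} also yield a second Casimir identity, which involves neither $\tau$ nor the degree.

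\begin{cor}
Suppose that $\Sigma$ is reduced and that $M$ is simple, with infinitesimal character $\chi_M$. For $F\in H_D(M)$ and $a\in\fa_0$,
\[
\big(\Omega(\gg)-2\Omega(\kk)+\Omega(\fm)\big)F(a)=0.
\]
If $F$ has a nonzero component in $M(\sigma)\otimes\CP$, where $M(\sigma)$ is the $\sigma$-isotypic part of $M$, then $\chi_M(\Omega(\gg))\le2\sigma(\Omega(\kk))$.
\end{cor}

\begin{proof}
The element in parentheses equals
\[
\sum_ih_i^2+\sum_{\alpha>0,j}(z_{\alpha,j}^2+w_{\alpha,j}^2)=\sum_ih_i^2+2\sum_{\alpha\in\Sigma,j}X_{\alpha,j}^2.
\]
It kills $F(a)$ by \eqref{e:U} for $\beta=2\alpha$. After translating $F$ by $K$, its $\sigma$-component is nonzero at some $a$. The inequality follows because the eigenvalues of $\Omega(\fm)$ are nonnegative.
\end{proof}

\subsection{Split groups}

Suppose that $\gg_0$ is split and that $B$ is the Killing form. Let $M$ be simple and finite dimensional, with $d=\dim M^\fa$. By Kostant \cite{Ko1}, there are homogeneous $\gg$-equivariant polynomial maps $F_1,\dots,F_d:\gg\to M$ whose values at every regular element of $\gg$ are linearly independent. Their degrees are the generalised exponents of $M$. Put
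\[
M^\fa_{\mathrm s}=\{v\in M^\fa\mid X_\alpha^2v=0\text{ for all }\alpha\in\Sigma\}.
\]
This space appears in Oda's generalisation \cite{Od} of Broer's restriction theorem for small representations.

\begin{thm}\label{t:split}
\begin{enumerate}[label=\alph*)]
\item The restrictions of $F_1,\dots,F_d$ to $\ppp$ form a basis of the $\CP$-module $\ker D^+$.
\item We have $H_D(M)\neq0$ if and only if $M^\fa_{\mathrm s}\ne0$. In this case $\chi_M(\Omega(\gg))\le\dim\fa$, and this bound is attained. In particular, only finitely many simple $(\gg,K)$-modules have $H_D(M)\ne0$.
\end{enumerate}
\end{thm}

\begin{proof}
$a)$ By equivariance, $xF_i(x)=0$. Since $\ker D^+$ has rank $d$, each of its elements has the form $\sum p_iF_i$ with rational functions $p_i$. These have no poles at the points of $\ppp$ that are regular in $\gg$. It suffices to show that the other points form a set of codimension at least $2$.

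For $x\in\ppp$, the maps $\ad x:\kk\to\ppp$ and $\ad x:\ppp\to\kk$ have the same rank. So the centralisers satisfy $\dim\ppp^x-\dim\kk^x=\dim\ppp-\dim\kk=\dim\fa$. If $x$ is not regular, then $\kk^x\ne0$, and the $K_\bC$-orbit of $x$ has dimension less than $\dim\kk$. Such an $x$ lies over the discriminant hypersurface of $\fa/W$. By Theorem \ref{t:KR}, these points form a set of dimension at most $(\dim\fa-1)+(\dim\kk-1)=\dim\ppp-2$.

$b)$ By \eqref{e:U} for $\beta=2\alpha$, every element of $\CU(M,\tau)$ has values in $M^\fa_{\mathrm s}$. The group $K_\fa$ acts on $M$ through the torus $\exp\fa$, so $\CU(M,\triv)=M^\fa_{\mathrm s}$. The criterion now follows from Theorem \ref{t:HD}.

On $M^\fa$, we have $\Omega(\gg)=\sum_{\alpha>0}(z_\alpha^2-w_\alpha^2)$. Let $v\in M^\fa_{\mathrm s}$. Under the $\sl(2)$ attached to $\alpha$, it is the sum of an invariant vector and a zero weight vector of adjoint type. On these, $z_\alpha^2-w_\alpha^2$ acts by $0$ and $2B(\alpha,\alpha)$, respectively. They are orthogonal for an inner product invariant under the compact real form. Hence
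\[
\chi_M(\Omega(\gg))\le\sum_{\alpha\in\Sigma}B(\alpha,\alpha)=\dim\fa.
\]
The line $\bigwedge^{\dim\fa}\fa\subset\bigwedge^{\dim\fa}\gg$ is of adjoint type for every $\alpha$. Equality holds for any simple summand onto which it projects nontrivially.
\end{proof}

\subsection{Vogan's conjecture for $SO(n,1)$}

Let $\gg_0=\so(n,1)$ with $n\ge2$, and $B(x,y)=\frac12\tr(xy)$. The Lie algebra $\so(N)$ is spanned by the elements $w_{ij}=E_{ij}-E_{ji}$, where $E_{ij}$ are the matrix units. We realise $\gg=\so(n+1)$ with indices $0,\dots,n$, and $\kk=\so(n)$ with indices $1,\dots,n$. Take $z_i=\sqrt{-1}\,w_{i0}$ and $\fa=\bC z_n$, so that $\fm=\so(n-1)$. Then
\[
[z_i,z_j]=w_{ij},\qquad[w_{ij},z_k]=\delta_{jk}z_i-\delta_{ik}z_j,\qquad\nu(w_{ij})=e_if_j-e_jf_i.
\]

For a highest weight $\lambda$ of $\so(N)$, put $\rho_i=\frac N2-i$ for $1\le i\le\lfloor N/2\rfloor$. Let $\epsilon\in\{0,1\}$ be the parity of $N$, and define
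\[
\Pi_\lambda(u)=\Big(u-\frac{N-1}2\Big)^{\epsilon}\prod_i\Big(\Big(u-\frac{N-2}2\Big)^2-(\lambda_i+\rho_i)^2\Big),\qquad\Pi'_\lambda(u)=(-1)^N\Pi_\lambda(N-1-u).
\]
By the Harish-Chandra isomorphism, these are the eigenvalues of monic polynomials $\Pi_N,\Pi'_N\in Z(\so(N))[u]$ of degree $N$. The coefficients of $\Pi_{n+1}$ generate the algebra of symmetric polynomials in the $(\lambda_i+\rho_i)^2$, which is $Z(\gg)^\theta$.

Let $\bw_N$ be the matrix $(w_{ij})$, with entries in $U(\so(N))$. We use the characteristic identity $\Pi_N(\bw_N)=0$ of Bracken and Green \cite{BG}. (On the tensor product of $\bC^N$ with the module $\lambda$, the matrix $\bw_N$ acts by $\frac{N-2}2\mp(\lambda_i+\rho_i)$ on the summand obtained by changing $\lambda_i$ to $\lambda_i\pm1$. For odd $N$, it acts by $\frac{N-1}2$ on the summand $\lambda$.) It implies that the entries of $\Pi_N(u)(u-\bw_N)^{-1}$ are polynomials in $u$.

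All series below are formal Laurent series in $u^{-1}$. Write $\bw=\bw_n$, regard $z,e,f$ as columns, and set
\[
R(u)=(u-\bw)^{-1},\qquad y(u)=R(u)z,\qquad g(u)=u-\sum_iz_iy_i(u).
\]
Call a column $b$ a vector operator if $[w_{ij},b_k]=\delta_{jk}b_i-\delta_{ik}b_j$. Then $\bw b$ is again a vector operator, and
\begin{equation}\label{e:vec}
(\bw b)_i=\sum_jb_j(n-1-\bw)_{ji},\qquad[\Omega(\kk),b_i]=2(\bw b)_i-(n-1)b_i.
\end{equation}
Iterating the first relation, we obtain
\begin{equation}\label{e:move}
(R(u)b)_i=-\sum_jb_jR_{ji}(n-1-u).
\end{equation}

Formulas like the next one are familiar in the theory of characteristic identities (cf.\ \cite{Go}). We include a proof in our normalisation.

\begin{lm}\label{l:corner}
For $n\geq1$, the $(0,0)$ entry of $(u-\bw_{n+1})^{-1}$ is $g(u)^{-1}$, and
\[
g(u)=\Pi_{n+1}(u)\,\Pi'_n(u)^{-1}.
\]
\end{lm}

\begin{proof}
The first claim is the Schur complement formula. It shows that $Q=\Pi_{n+1}g^{-1}$ is a monic polynomial in $u$ of degree $n$. By \eqref{e:move}, $g(u)=u+\sum z_iz_jR_{ji}(n-1-u)$, so $P=g\Pi'_n$ is a monic polynomial of degree $n+1$. Since $QP=\Pi_{n+1}\Pi'_n$ and $\Pi_{n+1}$ is central,
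\[
Q\,(P-\Pi_{n+1})=\Pi_{n+1}\,(\Pi'_n-Q).
\]
Give $u$ and $\gg$ degree one, and take principal symbols in $S(\gg)[u]$. The symbol of $\Pi_{n+1}$ is $\det(u-\bw_{n+1})$. By Cramer's rule, the symbol of $Q$ is $\det(u-\bw_n)$. These two monic polynomials are coprime. Indeed, at a tridiagonal skew-symmetric matrix with nonzero off-diagonal entries, they are consecutive terms of a three-term recurrence and have no common root. So if $P\ne\Pi_{n+1}$, then $\det(u-\bw_{n+1})$ divides the symbol of $P-\Pi_{n+1}$. This is impossible, since that symbol has degree at most $n$ in $u$.
\end{proof}

For $\xi,\eta\in\{e,f\}$, define scalars $c_{\xi\eta}$ by $[\xi_i,\eta_j]=c_{\xi\eta}\delta_{ij}$, and put
\[
D_\xi=\sum_iz_i\otimes\xi_i,\qquad D_\xi(u)=\sum_iy_i(u)\otimes\xi_i,\qquad S_{\xi\eta}(u)=\sum_{i,j}R_{ij}(u)\otimes\xi_i\eta_j.
\]
Thus $D_e=D^+$ and $D_f=D^-$. The series $S_{\xi\eta}(u)$ lie in $u^{-1}\CB[[u^{-1}]]$. Similar series occur in the theory of twisted Yangians \cite{KN}.

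\begin{lm}\label{l:ideal}
All coefficients of $D_e(u)$ and $D_f(u)$ lie in $\CI$.
\end{lm}

\begin{proof}
The elements $x\in\CA$ with $\CI x\subset\CI$ form a subalgebra. It contains $\CI$, $Z(\gg)$ and $\Delta(\kk)$. By \eqref{e:sl2}, it also contains $\nu(\Omega(\kk))=E(E+n-2)-r^2\Box$. Hence it contains $\Omega(\kk)\otimes1$, by \eqref{e:CDM}. So $\CI$ is stable under $\ad(\Omega(\kk)\otimes1)$. The second relation in \eqref{e:vec} now shows, by induction on $j$, that $\sum_i(\bw^jz)_i\otimes\xi_i\in\CI$.
\end{proof}

\begin{thm}\label{t:HP}
For $\xi,\eta\in\{e,f\}$, we have
\begin{equation}\label{e:main}
[D_\xi(u),D_\eta]-D_\xi(u)D_\eta(u)=\big(S_{\xi\eta}(u)-c_{\xi\eta}\big)\,g(u)+c_{\xi\eta}u-\sum_i\xi_i\eta_i.
\end{equation}
Consequently,
\begin{equation}\label{e:zeta}
\Pi_{n+1}(u)\otimes1\equiv(\Pi'_n(u)\otimes1)\big(1+S_{ef}(u)\big)^{-1}(u+E)\pmod{\CI}.
\end{equation}
For every $C\in Z(\gg)^\theta$, there are $\zeta(C)\in\CB^K$ and $b_\pm\in\CA^K$ such that
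\[
C\otimes1=\zeta(C)+b_+D^++b_-D^-.
\]
In particular, {\rm(V)} holds for $\so(n,1)$.
\end{thm}

\begin{proof}
We have $[z_i,R]=R[z_i,\bw]R$ and $[z_i,w_{pq}]=\delta_{pi}z_q-\delta_{qi}z_p$. Hence
\[
[z_i,y_k]=R_{ki}\sum_qz_qy_q-y_ky_i-(R\bw)_{ki}.
\]
Since $R\bw=uR-1$, this can be written as
\[
y_kz_i-z_iy_k-y_ky_i=R_{ki}\,g-\delta_{ki}.
\]
Tensor with $\xi_k\eta_i$ and sum over $i,k$. Using
\[
\sum_{i,k}z_iy_k\otimes\xi_k\eta_i=D_\eta D_\xi(u)+c_{\xi\eta}(u-g(u)),
\]
we obtain \eqref{e:main}. By Lemma \ref{l:ideal}, its left-hand side has coefficients in $\CI$. For $(\xi,\eta)=(e,f)$, we have $c_{ef}=-1$, so $(1+S_{ef})g\equiv u+E$. Multiplying on the left by $\Pi'_n(1+S_{ef})^{-1}$ and using Lemma \ref{l:corner} gives \eqref{e:zeta}.

Thus a set of generators of $Z(\gg)^\theta$ lies in $\CB+\CI$. If $C_1,C_2$ are central and $C_i-\zeta_i\in\CI$ with $\zeta_i\in\CB$, then
\[
C_1C_2-\zeta_2\zeta_1=C_1(C_2-\zeta_2)+\zeta_2(C_1-\zeta_1)\in\CI.
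\]
Hence $Z(\gg)^\theta\subset\CB+\CI$. Averaging over $K$ makes $\zeta(C)$ and $b_\pm$ invariant.
\end{proof}

\begin{rem}
For $(\xi,\eta)=(e,f)$, the coefficient of $u^{-1}$ in \eqref{e:main} is
\[
[D^+,D^-]=-\sum_i z_i^2\otimes1+\sum_{i,j}w_{ij}\otimes e_if_j,
\]
which is \eqref{e:CDM}.
\end{rem}

We now make the dependence on the $K$-types explicit. Here $\CP^K=\bC[r^2]$, and $\CH^\ell$ is the space of spherical harmonics of degree $\ell$. In the definition of $\Theta$ in the introduction, we use the $\rho$ of the relevant algebra $\so(N)$.

\begin{thm}\label{t:theta}
Let $M$ be a simple $(\gg,K)$-module. Suppose that some $F\in H_D(M)$ has a nonzero component in the $\tau$-isotypic part of $M(\sigma)\otimes\bC[r^2]\CH^\ell$, and put $\mu=(\ell,0,\dots,0)$. Then $M$ is finite dimensional, and its highest weight $\lambda$ satisfies
\[
2\cosh(t/2)\,\Theta_\lambda(t)=(1+2\cosh t)\,\Theta_\sigma(t)-\Theta_\tau(t)+\Theta_\mu(t).
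\]
In particular, $(\sigma,\tau,\ell)$ determines the infinitesimal character of $M$ on $Z(\gg)^\theta$.
\end{thm}

\begin{proof}
By Theorems \ref{t:ker} and \ref{t:HD}, $M$ is finite dimensional, and we may assume that $F\in M\otimes\CH^\ell$ is of type $\tau$. The right-hand side of \eqref{e:main} kills $F$. Its coefficients lie in $Z(\gg)\CB$, so they commute with the projection onto $M(\sigma)\otimes\CP$. Replace $F$ by its projection. Then $g(u)$ acts on $F$ by the scalar series $g=\Pi_\lambda/\Pi'_\sigma$, and
\begin{equation}\label{e:four}
\begin{aligned}
gS_{ee}F&=r^2F,&\qquad g(1+S_{ef})F&=(u+\ell)F,\\
S_{ff}F&=0,&g(1-S_{fe})F&=(u-\ell-n)F.
\end{aligned}
\end{equation}
These relations are $K$-invariant, so we may assume that $v=F(z_n)\ne0$. Let $\delta$ be an $\fm$-type in which $v$ has a nonzero component. Lemma \ref{l:corner} for the pair $(\kk,\fm)$ reads
\begin{equation}\label{e:Rnn}
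R_{nn}(u)=\Pi'_{n-1}(u)\,\Pi_n(u)^{-1}.
\end{equation}
The first relation in \eqref{e:four}, evaluated at $z_n$, is $gR_{nn}(u)v=v$. Hence
\begin{equation}\label{e:first}
g=\Pi_\sigma/\Pi'_\delta,\qquad\text{that is,}\qquad\Pi_\lambda\Pi'_\delta=\Pi_\sigma\Pi'_\sigma.
\end{equation}

Next we bring in $\tau$. Since $\Delta(w_{ij})=w_{ij}+e_if_j-f_ie_j+\delta_{ij}$, we have an identity of columns
\[
(u+1-\Delta(\bw))\,R(u)\eta F=\eta F-eS_{f\eta}F+fS_{e\eta}F.
\]
By \eqref{e:four} and $[f_i,r^2]=2e_i$, its right-hand side equals
\[
g^{-1}\big((u-\ell-n+2)eF+r^2fF\big)\ \text{ for }\eta=e,\qquad g^{-1}(u+\ell)fF\ \text{ for }\eta=f.
\]
Put $q_\ell(u)=(u+\ell)(u-\ell-n+2)$. As $r^2$ commutes with $\Delta(\kk)$, we deduce
\[
q_\ell(u)\,\Delta(R(u+1))\,eF=g\big((u+\ell)R(u)eF-r^2R(u)fF\big).
\]
Multiply the $i$-th entry by $e_i$ and sum over $i$. By \eqref{e:four}, the right-hand side becomes $g\,r^2F$. On the left we apply \eqref{e:move}, since $e$ is a vector operator for $\Delta(\kk)$. The result is
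\[
-q_\ell(u)\sum_{i,j}e_ie_j\,\Delta(R_{ji}(n-2-u))F=g\,r^2F.
\]
At the point $z_n$, only the term $i=j=n$ remains. By \eqref{e:Rnn},
\[
-R_{nn}(n-2-u)=\Pi_{n-1}(u)\,\Pi'_n(u+1)^{-1}.
\]
Evaluation at $z_n$ intertwines $\Delta(\fm)$ with the action of $\fm$ on $M$. Taking the $\delta$-component and using \eqref{e:first}, we find
\begin{equation}\label{e:second}
q_\ell(u)\,\Pi_\delta(u)\,\Pi'_\delta(u)=\Pi_\sigma(u)\,\Pi'_\tau(u+1).
\end{equation}

To a monic polynomial, attach the sum of $\exp(t\gamma)$ over its roots $\gamma$. For $\so(N)$, the sums attached to $\Pi_\lambda$ and $\Pi'_\lambda$ exceed those for the trivial module by
\[
2\exp\big(t(N-2)/2\big)\,\Theta_\lambda\qquad\text{and}\qquad2\exp(tN/2)\,\Theta_\lambda.
\]
The sum attached to $q_\ell$ exceeds that for $q_0$ by $2\exp(t(n-2)/2)\,\Theta_\mu$. Identities \eqref{e:first} and \eqref{e:second} also hold for the trivial module and $F=1$. Subtracting this case, we get
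\[
\Theta_\lambda+\Theta_\delta=2\cosh(t/2)\,\Theta_\sigma,\qquad\Theta_\mu+2\cosh(t/2)\,\Theta_\delta=\Theta_\sigma+\Theta_\tau.
\]
Eliminating $\Theta_\delta$ gives the formula. Finally, $\Theta_\lambda$ determines the multiset $\{(\lambda_i+\rho_i)^2\}$.
\end{proof}

\begin{ex}
Let $n\ge4$ and let $\tau$ be trivial. Then $\sigma=\mu$, and the theorem gives $\Theta_\lambda=2\cosh(t/2)\,\Theta_\mu$. Hence $\lambda=(\ell,\ell,0,\dots,0)$. This agrees with the known description of the trace-free Killing tensors on the sphere (cf.\ \cite{HT}).
\end{ex}

\subsection{Counterexamples in higher rank}

We return to a general group $G$.

\begin{lm}\label{l:wedge}
If {\rm(V)} holds, then $Z(\gg)^\theta$ preserves the subspace $\bigwedge^d\fa$ of the $\gg$-module $\bigwedge^d\gg$, for every $d$.
\end{lm}

\begin{proof}
Let $M=\bigwedge^d\gg$ and $v=a_1\wedge\dots\wedge a_d$ with $a_i\in\fa$. For a restricted root vector $X$, we have $[X,a_i]\in\bC X$, so $X^2v=0$. Thus $\bigwedge^d\fa\subset\CU(M,\triv)$.

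Fix a regular $a\in\fa_0$. The gradient of a $K$-invariant polynomial is $K$-equivariant and maps $\fa$ into $\fa$. Since the $W$-orbit of $a$ is free, Theorem \ref{t:KR} provides $p_i\in\CP^K$ with $\nabla p_i(a)=a_i$. By Lemma \ref{l:point}, the map $F=\nabla p_1\wedge\dots\wedge\nabla p_d$ lies in $H_D(M)$. It also lies in $\bigwedge^d\ppp\otimes\CP$, which is stable under $\CB$. As $M$ is semisimple, (V) gives
\[
Cv=(\zeta(C)F)(a)\in{\textstyle\bigwedge^d}\ppp\qquad\text{for }C\in Z(\gg)^\theta.
\]
Let $Y\subset\ppp$ be the smallest subspace with $Cv\in\bigwedge^dY$. Since $\fa$ kills $Cv$, it preserves $Y$. Then $[\fa,Y]\subset\ppp\cap\kk=0$, and so $Y\subset\fa$.
\end{proof}

We also need a theorem of Kostant \cite{Ko2}: the span $\mathcal C_d\subset\bigwedge^d\gg$ of the products $x_1\wedge\dots\wedge x_d$ of commuting elements is a full eigenspace of $\Omega(\gg)$, and it is a multiplicity-free $\gg$-module.

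\begin{thm}\label{t:counter}
Statement {\rm(V)} is false in each of the following cases:
\begin{enumerate}[label=\alph*)]
\item $\gg_0$ is a complex simple Lie algebra of rank at least $2$;
\item $\gg_0=\su(p,q)$ with $p,q\ge2$;
\item $\gg$ is simple of classical type and $\dim\fa\ge3$.
\end{enumerate}
\end{thm}

\begin{proof}
$a)$ We have $\gg=\fs'\oplus\fs''$, a sum of two copies of a simple Lie algebra $\fs$ which are exchanged by $\theta$. The space $\fa$ consists of the elements $h'-h''$, with $h$ in a Cartan subalgebra of $\fs$. For linearly independent $h_1,h_2$, take
\[
v=(h_1'-h_1'')\wedge(h_2'-h_2''),\qquad C=\Omega(\fs')\Omega(\fs'')\in Z(\gg)^\theta.
\]
Then $Cv$ is a nonzero multiple of $h_1'\wedge h_2''+h_1''\wedge h_2'$, which is not in $\bigwedge^2\fa$. Now apply Lemma \ref{l:wedge}.

$b)$, $c)$ Let $d=2$ in case $b)$ and $d=3$ in case $c)$. Realise $\gg$ as $\sl(U)$, $\so(U)$ or $\sp(U)$, in such a way that $\theta(x)=JxJ^{-1}$ or $\theta(x)=-Jx^tJ^{-1}$ for some $J\in GL(U)$. In case $b)$, $\theta$ has the first form. Extend $B$ to $\bigwedge^d\gg$, and define an endomorphism $\Gamma$ of $\bigwedge^d\gg$ by
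\[
B\big(\Gamma(x_1\wedge\dots\wedge x_d),\,y_1\wedge\dots\wedge y_d\big)=\sum_{\pi,\pi'\in S_d}\sgn(\pi\pi')\tr\big(x_{\pi(1)}y_{\pi'(1)}\cdots x_{\pi(d)}y_{\pi'(d)}\big).
\]
The right-hand side is invariant under conjugation. For $d=3$, it is also invariant under $x\mapsto-x^t$, since reversing the product permutes both the $x_i$ and the $y_i$ by odd permutations. So $\Gamma$ commutes with $\gg$ and with $\theta$. By Kostant's theorem, $\Gamma$ preserves $\mathcal C_d$ and acts by a scalar on each of its pairwise nonisomorphic simple summands. It therefore agrees on $\mathcal C_d$ with some $C\in Z(\gg)$. Replacing $C$ by $\frac12(C+\theta(C))$, we may take $C\in Z(\gg)^\theta$. Since $\bigwedge^d\fa\subset\mathcal C_d$, it remains to show that $\Gamma$ does not preserve $\bigwedge^d\fa$.

Take a Cartan subalgebra containing $\fa$. We can choose weight vectors $u_1,\dots,u_d\in U$, with weights $\mu_1,\dots,\mu_d$, and elements $a_1,\dots,a_d\in\fa$ such that $\mu_i(a_j)=\delta_{ij}$. In the orthogonal and symplectic cases, let $u_{-i}$ be the weight vectors dual to the $u_i$. Complete these vectors to a weight basis. Reading $i+1$ modulo $d$, set
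\[
y_i=E_{i,i+1}\ \text{ for }\sl(U),\qquad y_i=E_{i,i+1}-E_{-(i+1),-i}\ \text{ for }\so(U)\text{ and }\sp(U).
\]
Evaluate the sum above at $x_i=a_i$. Each of the $d$ cyclic shifts $\pi'$ contributes $1$, through the term $\pi=\pi'$. For $\sl(U)$, there are no other terms. For $\so(U)$ and $\sp(U)$, each of the three odd permutations $\pi'$ contributes $1$ as well, through the vectors $u_{-i}$. So the sum is nonzero. The root vectors $y_i$ are orthogonal to $\fa$, and hence $\Gamma(a_1\wedge\dots\wedge a_d)\notin\bigwedge^d\fa$.
\end{proof}

\section{Graded Hecke algebras}

In this section, $W$ is the Weyl group of a root system in $V^*$ and $k$ is an arbitrary complex $W$-invariant parameter function. The graded Hecke algebra $\bH=\bC[W]\otimes S(V)$ has the cross relations $v\,s_\alpha-s_\alpha\,s_\alpha(v)=k_\alpha\alpha(v)$ for simple roots $\alpha$, and its centre is $S(V)^W$. The elements
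\[
\wti v=v-\frac12\sum_{\alpha>0}k_\alpha\alpha(v)s_\alpha
\]
satisfy $w\wti vw^{-1}=\wti{w(v)}$. For an orthonormal basis $\{v_i\}$ of $V$, the operators of \cite[\S4.2]{CDM} are $D^+=\sum\wti v_i\otimes e_i$ and $D^-=\sum\wti v_i\otimes f_i$. They act on $M\otimes\CP$, where now $\CP=S(V)$, and $(D^+F)(v)=\wti vF(v)$. We define $H_D(M)$ as before.

For $\lambda\in V^*$, the principal series $X(\lambda)=\bH\otimes_{S(V)}\bC_\lambda$ has a basis indexed by $W$, in which
\[
\wti v\cdot w=(w\lambda)(v)\,w-\frac12\sum_{\alpha>0}k_\alpha\,(w\alpha)(v)\,ws_\alpha.
\]
Let $N(\lambda,v)$ be the determinant of this matrix, and put
\[
\CX=\{\lambda\in V^*\mid N(\lambda,v)=0\text{ for all }v\in V\}.
\]

\begin{thm}\label{t:hecke}
The set $\CX$ is finite. The central characters of the simple $\bH$-modules with $\ker D^+\ne0$ are exactly the orbits $W\lambda$ with $\lambda\in\CX$. For all but finitely many simple modules, $D^+$ is injective and $D^-$ is surjective.
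\end{thm}

\begin{proof}
Expand $N(\lambda,v)$ in monomials in $v$. The coefficients are polynomials in $\lambda$ of degree at most $|W|$, and they generate an ideal with zero set $\CX$. Their parts of degree $|W|$ are the coefficients of $\prod_{w\in W}(w\lambda)(v)$, whose only common zero is $\lambda=0$. So the associated graded ideal has finite codimension. The same is then true of the ideal itself, and $\CX$ is finite.

Let $M$ be finite dimensional. Then $D^+$ is a square matrix over the domain $\CP$, so it has a kernel if and only if $\det(\wti v|_M)=0$ for all $v$. The transpose of $D^-$ is multiplication by the transposed matrix. Hence $D^-$ is surjective exactly when $D^+$ is injective.

The polynomial $N(\lambda,\cdot)$ is the product of the polynomials $\det(\wti v|_M)$ over the composition factors $M$ of $X(\lambda)$. Therefore $\lambda\in\CX$ if and only if some composition factor has $\ker D^+\ne0$. All these factors have central character $W\lambda$. Every simple module is a quotient of some $X(\lambda)$, and the theorem follows.
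\end{proof}

The commutator formula \cite[Theorem 4.5]{CDM} gives the analogue of (V) for polynomials in the Casimir element $\Omega_\bH$. We can now go further.

\begin{cor}
There is a subalgebra of finite codimension in $Z(\bH)$ such that each of its elements acts on $H_D(M)$, for all simple $M$, as a fixed element of $\bC[W]\otimes\CW$. The same is true for $Z(\gg)$ and $U(\kk)\otimes\CW$ when $\gg_0$ is split.
\end{cor}

\begin{proof}
By Theorems \ref{t:hecke} and \ref{t:split}, an ideal of finite codimension in the centre kills every simple $M$ with $H_D(M)\neq0$. Take its sum with the algebra of polynomials in the Casimir element.
\end{proof}

\begin{ex}
In type $A_1$, we have $N(\lambda,\alpha^\vee)=k^2-\lambda(\alpha^\vee)^2$. Thus $\CX$ is the central character of the trivial and Steinberg modules. More generally, suppose that $W$ contains $w_0=-1$. Then $\wti v$ exchanges the two eigenspaces of $w_0$ on $M$, so $\ker D^+\ne0$ whenever $\tr(w_0|_M)\ne0$.
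\end{ex}

\end{document}
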